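\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\rt}{\rightarrow}
\newcommand{\xrt}{\xrightarrow}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\Up}{\varUpsilon}
\newcommand{\ep}{\varepsilon}
\newcommand{\ul}{\underline}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\mmod}{\mathrm{mod}\mbox{-}}
\newcommand{\smod}{\underline{\mathrm{mod}}\mbox{-}}
\newcommand{\Gprj}{\mathrm{Gprj}\mbox{-}}
\newcommand{\Ind}{\mathrm{Ind}\mbox{-}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}_{\La}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rad}{rad}
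\DeclareMathOperator{\Irr}{Irr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\begin{document}

\title[A short passage from subcategories to module categories]
{A short passage from subcategories to module categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hafezi proved that the Auslander-Reiten quiver of the finitely presented
functors on a suitable stable category is a full valued subquiver of two
others: that of a monomorphism category, and that of a category of Gorenstein
projective functors. We give a short and elementary proof of this theorem,
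including the transfer of almost split sequences and the description of the
remaining vertices. The only homological tool is the rotation of a short exact
sequence. The assumptions of contravariant finiteness, of enough injectives and
of the existence of almost split sequences are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Almost split sequences are usually harder to compute in a subcategory than in a
whole module category, so it is useful to reduce the first problem to the
second. For the submodule categories of Ringel and Schmidmeier \cite{RS}, Ringel
and Zhang \cite{RZ} found a link of this kind between invariant subspaces of
nilpotent operators and modules over preprojective algebras of type $A$.
Eir\'iksson \cite{E} extended it to stable Auslander algebras.

Hafezi \cite{H} considered more generally a quasi-resolving subcategory $\CX$ of
$\mmod\La$, for an Artin algebra $\La$, and the category $\CS_{\CX}(\La)$ of
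short exact sequences with terms in $\CX$. There is a natural functor
$\Psi_{\CX}:\CS_{\CX}(\La)\rt\mmod\ul{\CX}$. When $\CX$ satisfies a Gorenstein
condition (Setup \ref{setup}) and $\CY=\CX\cap\Gprj\La$, he obtains functors
$$\CS_{\CY}(\La)\xrt{\ \Psi_{\CY}\ }\mmod\ul{\CY}\xrt{\ \Up\ }\Gprj\ul{\CX}.$$
His main result is that, under further hypotheses, these functors carry almost
split sequences to almost split sequences, with explicit exceptions, and
identify the Auslander-Reiten quiver of the middle category with a full valued
subquiver of each of the other two
\cite[Propositions 5.6, 5.8 and Theorem 6.1]{H}. We reprove all of this as
Theorem \ref{main}, without those further hypotheses. In particular we recover
\cite[Corollary 1.1]{H}.

\begin{corollary}\label{intro}
Let $\La$ be a representation-finite Gorenstein algebra, with stable Auslander
algebra $A$ and stable Cohen-Macaulay Auslander algebra $B$. There are functors
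$$\Gprj T_2(\La)\xrt{\ \Psi\ }\mmod B\xrt{\ \Up\ }\Gprj A$$
with the following properties.
\begin{itemize}
\item[$(1)$] $\Psi$ is full, dense and objective. It preserves every almost
split sequence whose last term is not $(0\rt X)$, $(X\xrt{1}X)$ or
$(\Om X\hookrightarrow P_X)$ for a non-projective indecomposable module $X$.
\item[$(2)$] $\Up$ is exact and fully faithful, preserves almost split
sequences, and misses only finitely many indecomposables up to isomorphism.
\item[$(3)$] $\Ga_B$ is a full valued subquiver of both $\Ga_{\Gprj T_2(\La)}$
and $\Ga_{\Gprj A}$.
\end{itemize}
\end{corollary}

The proof is simplified at three points.

First, in \cite[Section 5]{H} an almost split sequence of $\CS_{\CX}(\La)$ is
expanded into a $3\times3$ diagram whose rows are shown to split. Minimal
projective resolutions are then compared twice, to see that the resulting
sequence of functors has a non-zero first term and does not split. The later
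analogues for morphism categories in \cite[Theorem 4.9]{HE} and \cite{LuZ} also
start from degreewise splitting. We observe instead that the image of the right
almost split map has a non-zero kernel, which is a direct summand of the image
of the first term. Indecomposability finishes the argument.

Second, the description of $\Gprj\ul{\CX}$ in \cite[Section 4]{H} uses a
computation of syzygies inside $\mmod\CX$, the theorem of Matsui and Takahashi
\cite{MT} that $\ul{\CX}$ is Gorenstein, and Gorenstein projective
approximations. We write down a complete resolution. The same complex shows that
$\Up$ is exact, and Schanuel's lemma shows that only projectives are missed.

Third, we compare the quivers directly on $\rad/\rad^2$. This handles all arrows
at once, including those at projective vertices, and needs no existence theorem
for almost split sequences.

Several ingredients are known, and we prove them only to keep the paper
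self-contained. Proposition \ref{equiv} is \cite[Theorem 3.2]{H}; see also
\cite{B,RZ,E} and Lin \cite[Theorem 1.2]{Lin}, whose argument is close to the
one below. Projective resolutions obtained by rotation go back to Auslander and
Reiten \cite{AR}, and we use them in the form of \cite[Section 2]{MT}. Rotating
in both directions is the familiar device behind Freyd's theorem \cite{F} that
finitely presented functors on a triangulated category form a Frobenius
category. That $\mmod\ul{\CY}$ and $\Gprj\ul{\CX}$ are equivalent modulo
projectives follows from \cite[Theorem 1.4]{MT}; see also Ogawa \cite{O}. We do
not use this result. Finally, the idea of passing irreducible maps and weak
kernels to an ideal quotient, which underlies Proposition \ref{ARpsi} and
Theorem \ref{main}$(a)$, is borrowed from Liu \cite{Liu}.

Section 2 fixes notation and recalls the rotation lemma. The two functors are
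studied in Sections 3 and 4. Section 5 deals with almost split sequences and
Section 6 with the quivers.

\section{Preliminaries}

Throughout, $\La$ is an Artin algebra and $\mmod\La$ is the category of finitely
generated right modules. Subcategories are full and closed under isomorphisms,
finite direct sums and direct summands. We write $\Ind\CC$ for the set of
isomorphism classes of indecomposables in $\CC$. For a module $M$, let $\Om M$
be the kernel of its projective cover $P_M\rt M$, and let $\Om^{-1}M$ be the
cokernel of its minimal left approximation by projectives.

\subsection{Gorenstein projective objects}
In an abelian category with enough projectives, a complex of projectives is
\emph{totally acyclic} if it is exact and stays exact under $\Hom(-,Q)$ for all
projectives $Q$. The cokernels $G$ of differentials in such complexes are the
\emph{Gorenstein projective} objects. They satisfy $\Ext^1(G,Q)=0$ for
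projective $Q$, and are closed under summands, extensions and kernels of
epimorphisms. For $G$ in the category $\Gprj\La$ of Gorenstein projective
modules there is an exact sequence $0\rt G\rt Q\rt\Om^{-1}G\rt0$ with $Q$
projective and $\Om^{-1}G\in\Gprj\La$. The algebra $\La$ is \emph{Gorenstein}
if $\Om^n(\mmod\La)\subseteq\Gprj\La$ for some $n$.

\begin{lemma}[cf.\ {\cite[Lemma 2.2, Proposition 2.7]{MT}}]\label{rot}
An exact sequence $\ep:0\rt A\xrt{f}B\xrt{g}C\rt0$ extends to a complex
$$\ep_\bullet:\quad\cdots\rt\Om^2C\rt\Om A\rt\Om B\rt\Om C\rt A\rt B\rt C$$
in the stable category $\smod\La$, with $C$ in degree $0$, such that
$\sHom(M,\ep_\bullet)$ is exact in positive degrees for every module $M$. If
$A,B,C\in\Gprj\La$, it extends further to a complex
$$\hat\ep_\bullet:\quad\cdots\rt\Om C\rt A\rt B\rt C\rt\Om^{-1}A\rt
\Om^{-1}B\rt\cdots$$
such that $\sHom(M,\hat\ep_\bullet)$ and $\sHom(\hat\ep_\bullet,M)$ are exact
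for every module $M$.
\end{lemma}

\begin{proof}
Suppose that $u:M\rt B$ is such that $gu$ factors as $M\rt P\rt C$ with $P$
projective. Lift $P\rt C$ to $B$ and subtract $M\rt P\rt B$ from $u$. The
difference factors through $f$, so $\sHom(M,\ep)$ is exact in the middle. If
$C\in\Gprj\La$, maps from $A$ to projectives extend to $B$, and the dual
argument shows that $\sHom(\ep,M)$ is exact in the middle.

Pulling $\ep$ back along $P_C\rt C$ gives an exact sequence
$0\rt\Om C\rt A\oplus P_C\rt B\rt0$, in which the component $A\rt B$ is $f$. In
the Gorenstein projective case, pushing $\ep$ out along the approximation
$A\rt Q$ gives an exact sequence $0\rt B\rt C\oplus Q\rt\Om^{-1}A\rt0$, because
$\Ext^1(C,Q)=0$; here the component $B\rt C$ is $g$. Iterate these two
constructions and apply the first paragraph to each sequence obtained.
\end{proof}

\subsection{Functor categories}\label{fun}
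From now on $\CX\subseteq\mmod\La$ is \emph{quasi-resolving}: it contains the
projectives and the kernels of all epimorphisms between its objects. Let
$\ul{\CX}$ be its quotient by the maps factoring through projectives, and let
$\mmod\ul{\CX}$ be the category of finitely presented contravariant functors
from $\ul{\CX}$ to abelian groups. The functors represented by $X$ on $\CX$ and
on $\ul{\CX}$ are written $(-,X)$ and $(-,\ul X)$.

After adding a projective to its source, any morphism of $\ul{\CX}$ is
represented by an epimorphism. By Lemma \ref{rot}, the kernel of that
epimorphism is a weak kernel in $\ul{\CX}$. Hence $\mmod\ul{\CX}$ is abelian,
with exactness tested objectwise \cite{F}. It is Krull-Schmidt, since its
morphism groups have finite length over the centre of $\La$. The assignment
$X\mapsto(-,\ul X)$ is a bijection from the non-projective members of $\Ind\CX$
to the classes of indecomposable projective functors. We write $\Gprj\ul{\CX}$
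for the Gorenstein projective objects of $\mmod\ul{\CX}$.

If $\CX=\mathrm{add}\,X$, evaluation at $X$ identifies $\mmod\ul{\CX}$ with
$\mmod\ul{\End}_{\La}(X)$. For $\CX=\mmod\La$ this algebra is the \emph{stable
Auslander algebra}, and for $\CX=\Gprj\La$ it is the \emph{stable Cohen-Macaulay
Auslander algebra}.

\subsection{Triangular matrix algebras}\label{tri}
Modules over the lower triangular $2\times2$ matrix algebra $T_2(\La)$ are
morphisms $(A\rt B)$ of $\La$-modules. The monomorphisms with source, target and
cokernel in $\CX$ form a subcategory $\CS_{\CX}(\La)$ of $\mmod T_2(\La)$, whose
objects we regard as short exact sequences. Let $\CV$ be the subcategory of
split sequences. Its indecomposables are $(X\xrt{1}X)$ and $(0\rt X)$ for
$X\in\Ind\CX$. One has $\CS_{\Gprj\La}(\La)=\Gprj T_2(\La)$ by
\cite[Theorem 5.1]{LZ}. This equality serves only to phrase Corollary
\ref{intro} in terms of $T_2(\La)$.

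\section{An equivalence}

\begin{construction}
For $\ep:0\rt A\xrt{f}B\xrt{g}C\rt0$ in $\CS_{\CX}(\La)$, put
$$\Psi\ep=\Cok\big((-,B)\rt(-,C)\big)=\Cok\big((-,\ul B)\rt(-,\ul C)\big).$$
The two cokernels agree because maps from projectives to $C$ lift to $B$. This
defines $\Psi=\Psi_{\CX}:\CS_{\CX}(\La)\rt\mmod\ul{\CX}$. Evaluating at $C$
shows that $\Psi\ep=0$ exactly when $\ep\in\CV$.
\end{construction}

A functor is \emph{objective} \cite{RZ} if each morphism it kills factors
through an object it kills.

\begin{proposition}\label{equiv}
The functor $\Psi$ is full, dense and objective. Thus it induces an equivalence
$\CS_{\CX}(\La)/\CV\simeq\mmod\ul{\CX}$.
\end{proposition}

\begin{proof}
Density holds because morphisms of $\ul{\CX}$ are represented by epimorphisms. A
morphism $\Psi\ep\rt\Psi\ep'$ lifts to the presentations $(-,g)$ and $(-,g')$.
By Yoneda's lemma the lift comes from a morphism $\ep\rt\ep'$, so $\Psi$ is
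full.

Let $\sigma=(\sigma_A,\sigma_B,\sigma_C):\ep\rt\ep'$ satisfy $\Psi\sigma=0$.
Then $\sigma_C=g's$ for some $s:C\rt B'$. It follows that $\sigma_B-sg=f't$ for
some $t:B\rt A'$, and that $\sigma_A=tf$. Thus
$\sigma=(tf,f't,0)+(0,sg,g's)$ factors through $(A'\xrt{1}A')\oplus(0\rt C)$.
\end{proof}

\begin{corollary}\label{ind}
Let $\ep\in\CS_{\CX}(\La)$ be indecomposable and not in $\CV$. Then
$\End(\Psi\ep)$ is local, with the same residue division ring as $\End(\ep)$. A
morphism to $\ep$ is a retraction, and a morphism from $\ep$ is a section, if
and only if its image under $\Psi$ is. Moreover, $\Psi$ induces a bijection
$$\Ind\CS_{\CX}(\La)\setminus\Ind\CV\longrightarrow\Ind(\mmod\ul{\CX}).$$
\end{corollary}

\begin{proof}
The ring $\End(\Psi\ep)$ is a non-zero quotient of the local ring $\End(\ep)$.
This gives the first claim, and shows that an endomorphism of $\ep$ is
invertible if its image is. The second claim follows by lifting one-sided
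inverses. It implies that the displayed map is injective, and density makes the
map surjective.
\end{proof}

\section{Syzygies}

\begin{setup}\label{setup}
The quasi-resolving subcategory $\CX$ is closed under $\Om^{-1}$, and
$\Om^n\CX\subseteq\Gprj\La$ for some $n\geqslant0$. We put
$\CY=\CX\cap\Gprj\La$. Then $\CY$ is quasi-resolving, is closed under
$\Om^{\pm1}$, and contains $\Om^n\CX$.
\end{setup}

\begin{construction}
In Setup \ref{setup}, let $\Up:\mmod\ul{\CY}\rt\mmod\ul{\CX}$ send a functor on
$\ul{\CY}$ to the functor on $\ul{\CX}$ with the same presentation; see
\cite[Section 3]{Au}. Yoneda's lemma gives
$\Hom(\Up F,G)\simeq\Hom(F,G|_{\ul{\CY}})$, and clearly
$(\Up F)|_{\ul{\CY}}=F$. So $\Up$ is right exact and fully faithful.
\end{construction}

\begin{proposition}\label{gproj}
In Setup \ref{setup}, the functor $\Up$ is exact and takes values in
$\Gprj\ul{\CX}$. The indecomposables of $\Gprj\ul{\CX}$ outside its essential
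image are precisely the projectives $(-,\ul X)$ with
$X\in\Ind\CX\setminus\Ind\CY$.
\end{proposition}

\begin{proof}
Write $F\in\mmod\ul{\CY}$ as $\Psi_{\CY}\ep$. By Lemma \ref{rot}, the complex
$\sHom(-,\ep_\bullet)$ is a projective resolution of $F$ when read on
$\ul{\CY}$, and of $\Up F$ when read on $\ul{\CX}$. The functor $\Up$ takes the
first resolution to the second. Hence its first left derived functor vanishes,
and $\Up$ is exact.

The terms of $\hat\ep_\bullet$ lie in $\CY$, so $\sHom(-,\hat\ep_\bullet)$ is an
exact complex of projectives in $\mmod\ul{\CX}$. Taking morphisms into
$(-,\ul X)$ turns it into $\sHom(\hat\ep_\bullet,X)$, which is exact by the same
lemma. Thus the complex is totally acyclic, and $\Up F\in\Gprj\ul{\CX}$.

Conversely, let $G\in\Gprj\ul{\CX}$ be indecomposable and non-projective. A
totally acyclic complex exhibits $G$ as a $3n$-th syzygy of some functor
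$\Psi_{\CX}\ep$, say with $\ep:0\rt A\rt B\rt C\rt0$. The $3n$-th syzygy in the
resolution $\sHom(-,\ep_\bullet)$ of that functor is
$$\Cok\big((-,\ul{\Om^nB})\rt(-,\ul{\Om^nC})\big).$$
This is of the form $\Up F$, since $\Om^nB,\Om^nC\in\CY$. By Schanuel's lemma,
$G\oplus Q\simeq\Up F\oplus Q'$ with $Q,Q'$ projective. As $\Up$ is fully
faithful, the Krull-Schmidt theorem gives $G\simeq\Up F'$ for an indecomposable
summand $F'$ of $F$.

Finally, $(-,\ul X)$ is in the essential image if $X\in\CY$. Conversely, if it
is in the essential image, then it is a quotient, hence a summand, of
$(-,\ul Y)$ for some $Y\in\CY$. Then $X$ is a summand of $Y\oplus P$ with $P$
projective, so $X\in\CY$.
\end{proof}

Since $\Up$ is exact with Gorenstein projective values, for every short exact
sequence $\eta$ in $\mmod\ul{\CY}$ and every projective $Q$ in $\mmod\ul{\CX}$,
\begin{equation}\label{lift}
\Hom(Q,\Up\eta)\quad\text{and}\quad\Hom(\Up\eta,Q)\quad\text{are short exact.}
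\end{equation}

\section{Almost split sequences}

Let $\CC$ be a Krull-Schmidt subcategory of an abelian category. A morphism $v$
in $\CC$ is \emph{right almost split} if it is not a retraction and every
non-retraction with the same target factors through it. \emph{Left almost split}
morphisms are defined dually. An exact sequence $0\rt L\xrt{u}M\xrt{v}N\rt0$
with terms in $\CC$ is \emph{almost split} if $u$ is left and $v$ is right
almost split. Then $L$ and $N$ are indecomposable. The usual minimality
conditions are automatic: if $v\phi=v$ and $\phi$ were not invertible, its
restriction to $L$ would factor through $u$ and the sequence would split; dually
for $u$.

\subsection{From $\CS_{\CX}(\La)$ to $\mmod\ul{\CX}$}

\begin{proposition}\label{ARpsi}
Let $\delta:0\rt\alpha\xrt{u}\beta\xrt{v}\gamma\rt0$ be almost split in
$\CS_{\CX}(\La)$. If $\Psi\gamma$ is not projective, or if $\Psi\alpha$ is not
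injective, then $\Psi\delta$ is an almost split sequence in $\mmod\ul{\CX}$.
\end{proposition}

\begin{proof}
Assume that $\Psi\gamma$ is not projective; the proof in the other case is
obtained by reversing all arrows. Then $\gamma\notin\CV$. By fullness, density
and Corollary \ref{ind}, $\Psi v$ is right almost split. Some epimorphism onto
$\Psi\gamma$ is not a retraction, and so factors through $\Psi v$. Hence
$\Psi v$ is a non-invertible epimorphism, and its kernel $i:K\rt\Psi\beta$ is
non-zero. Write $\Psi u=ip$ with $p:\Psi\alpha\rt K$.

By fullness and density we may take $i=\Psi w$ for some $w:\kappa\rt\beta$.
Since $\Psi(vw)=0$, the map $vw$ factors as $\kappa\rt\nu\rt\gamma$ with
$\nu\in\CV$. The second factor is not a retraction, so it lifts along $v$.
Subtracting the resulting composite $\kappa\rt\nu\rt\beta$ from $w$, we arrange
that $vw=0$ without changing $\Psi w$. Then $w=ut$ for some $t$. This gives
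$i=ip\,\Psi t$, that is, $p\,\Psi t=1_K$.

So $\Psi\alpha\neq0$. By Corollary \ref{ind} it is indecomposable, and the
retraction $p$ is an isomorphism. Thus $\Psi\delta$ is exact. As
$\alpha\notin\CV$, fullness, density and Corollary \ref{ind} show that $\Psi u$
is left almost split.
\end{proof}

\begin{remark}
Suppose, as in \cite{H}, that $\CX$ is also closed under extensions and that
$\CS_{\CX}(\La)$ has almost split sequences. For $\ep=(A\rt B)$ with cokernel
$C$, there are exact sequences
\begin{gather*}
0\rt(0\rt A)\rt(A\xrt{1}A)\oplus(0\rt B)\rt\ep\rt0,\\
0\rt\ep\rt(B\xrt{1}B)\oplus(0\rt C)\rt(C\xrt{1}C)\rt0.
\end{gather*}
They show that all $\Ext$-projectives and all $\Ext$-injectives lie in $\CV$.
By Corollary \ref{ind} and Proposition \ref{ARpsi}, the category $\mmod\ul{\CX}$
then has almost split sequences, and each of them is the image of one in
$\CS_{\CX}(\La)$.
\end{remark}

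\subsection{From $\mmod\ul{\CY}$ to $\Gprj\ul{\CX}$}

\begin{proposition}\label{ARup}
In Setup \ref{setup}, a short exact sequence $\eta$ is almost split in
$\mmod\ul{\CY}$ if and only if $\Up\eta$ is almost split in $\Gprj\ul{\CX}$.
\end{proposition}

\begin{proof}
Since $\Up$ is fully faithful, $\eta$ splits exactly when $\Up\eta$ does. The
two factorization properties of $\Up\eta$ can be tested on indecomposables. On
those in the image of $\Up$ they amount to the same properties of $\eta$. The
others are projective by Proposition \ref{gproj}, and on them the properties
hold by \eqref{lift}.
\end{proof}

\section{Auslander-Reiten quivers}

Let $\rad$ be the radical of a Krull-Schmidt category $\CC$. A morphism from an
indecomposable is radical exactly when it is not a section, and a morphism to an
indecomposable exactly when it is not a retraction. For indecomposables $M,N$
put
$$D_M=\End(M)/\rad(M,M),\qquad\Irr(M,N)=\rad(M,N)/\rad^2(M,N).$$
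The \emph{Auslander-Reiten quiver} $\Ga_{\CC}$ has vertex set
$\Ga^0_{\CC}=\Ind\CC$. It has an arrow $M\rt N$ when $\Irr(M,N)\neq0$, valued by
the dimensions $(a,b)$ of this bimodule over $D_M$ and $D_N$. Given a minimal
right almost split map $E\rt N$ and a minimal left almost split map $M\rt E'$,
these numbers are the multiplicities of $M$ in $E$ and of $N$ in $E'$; see
\cite[VII.1]{ARS} and \cite{Liu}. That is how the valuation is described in
\cite{H}; the definition by $\Irr$ does not presuppose such maps. We abbreviate
$\Ga_{\mmod\ul{\CX}}$ to $\Ga_{\ul{\CX}}$, and $\Ga_{\mmod B}$ to $\Ga_B$.

\begin{theorem}\label{main}
Let $\CX$ be a quasi-resolving subcategory of $\mmod\La$.
\begin{itemize}
\item[$(a)$] The functor $\Psi_{\CX}$ is full, dense and objective, and
preserves each almost split sequence whose last term has non-projective image.
It identifies $\Ga_{\ul{\CX}}$ with the full valued subquiver of
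$\Ga_{\CS_{\CX}(\La)}$ obtained by deleting $(X\xrt{1}X)$ and $(0\rt X)$ for all
$X\in\Ind\CX$. In particular,
$$|\Ga^0_{\CS_{\CX}(\La)}|=2|\Ind\CX|+|\Ga^0_{\ul{\CX}}|.$$
\item[$(b)$] In Setup \ref{setup}, the functor
$\Up:\mmod\ul{\CY}\rt\Gprj\ul{\CX}$ is exact and fully faithful, and preserves
and reflects almost split sequences. It identifies $\Ga_{\ul{\CY}}$ with the
full valued subquiver of $\Ga_{\Gprj\ul{\CX}}$ obtained by deleting $(-,\ul X)$
for all $X\in\Ind\CX\setminus\Ind\CY$. In particular,
$$|\Ga^0_{\Gprj\ul{\CX}}|=|\Ga^0_{\ul{\CY}}|+|\Ind\CX\setminus\Ind\CY|.$$
Together with $(a)$ for $\CY$, this gives full embeddings of valued quivers
$$\Ga_{\CS_{\CY}(\La)}\hookleftarrow\Ga_{\ul{\CY}}
\hookrightarrow\Ga_{\Gprj\ul{\CX}}.$$
\end{itemize}
If $\Ind\CX$ is finite, each embedding misses only finitely many vertices.
\end{theorem}

\begin{proof}
The assertions on functors and vertices were proved in Sections 3 and 4, and
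those on almost split sequences in Section 5. Both functors preserve the
division rings at the vertices concerned. It remains to compare the bimodules
$\Irr$.

$(a)$ The functor $\Psi$ maps $\rad(\alpha,\beta)$ onto
$\rad(\Psi\alpha,\Psi\beta)$. For indecomposables outside $\CV$ this follows
from fullness and Corollary \ref{ind}. It is trivial if $\alpha$ or $\beta$ lies
in $\CV$, and follows in general by additivity. By density, $\Psi$ also maps
$\rad^2(\alpha,\beta)$ onto $\rad^2(\Psi\alpha,\Psi\beta)$. Now let
$\alpha,\beta$ be indecomposables outside $\CV$. A morphism $\alpha\rt\beta$
killed by $\Psi$ factors through an object of $\CV$, and both factors are
radical, so it lies in $\rad^2(\alpha,\beta)$. Therefore
$\Irr(\alpha,\beta)\simeq\Irr(\Psi\alpha,\Psi\beta)$.

$(b)$ Use $\Up$ to regard $\mmod\ul{\CY}$ as a full subcategory of
$\Gprj\ul{\CX}$, and let $F,G\in\mmod\ul{\CY}$ be indecomposable. The group
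$\rad(F,G)$ is the same in both categories, and we must show that $\rad^2(F,G)$
is too. By Proposition \ref{gproj} it suffices to take a composite
$$h:F\xrt{\ s\ }Q\xrt{\ t\ }G$$
of radical maps, with $Q$ projective in $\mmod\ul{\CX}$, and to write it as a
composite of two radical maps of $\mmod\ul{\CY}$.

If $h$ were an epimorphism of $\mmod\ul{\CY}$, then \eqref{lift} would give
$t=hr$, so $h(1-rs)=0$. If it were a monomorphism, \eqref{lift} would give
$s=rh$, so $(1-tr)h=0$. As $s$ and $t$ are radical, either case forces $h=0$,
which is impossible for $F,G\neq0$. So $h$ is neither, and $F\rt\im h\rt G$ is
the required factorization in $\mmod\ul{\CY}$.
\end{proof}

For any Gorenstein algebra $\La$, Setup \ref{setup} holds with $\CX=\mmod\La$
and $\CY=\Gprj\La$. Only projective vertices are deleted in $(b)$, and $\Up$
preserves and reflects projectivity. So $\Ga_{\ul{\CY}}$ and
$\Ga_{\Gprj\ul{\CX}}$ have the same stable part, and we recover
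\cite[Theorem 6.2]{H} as well.

\begin{proof}[Proof of Corollary \ref{intro}]
Take $\CX$ and $\CY$ as above. By \ref{fun} and \ref{tri}, the three categories
of the corollary are $\CS_{\CY}(\La)$, $\mmod\ul{\CY}$ and $\Gprj\ul{\CX}$. In
view of Theorem \ref{main}, only the list in $(1)$ needs checking. For a
non-projective indecomposable $X\in\CY$, the object
$(\Om X\hookrightarrow P_X)$ is indecomposable and has image $(-,\ul X)$. By
Corollary \ref{ind}, these objects and those of $\Ind\CV$ are the only
indecomposables with projective image. Finally, if $X$ is projective, then
$(0\rt X)$ and $(X\xrt{1}X)$ are projective over $T_2(\La)$, and no almost split
sequence ends at them.
\end{proof}

\begin{example}
Let $\La=k[x]/(x^2)$ for a field $k$, and let $\CX=\mmod\La$. Then
$\mmod\ul{\CX}\simeq\mmod k$, so $\CS_{\CX}(\La)$ has $2\cdot2+1=5$
indecomposables. The only one outside $\CV$ is $(k\hookrightarrow\La)$. An
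almost split sequence ends there by \cite{RS}, while $\mmod k$ has none. So the
condition that $\Psi\gamma$ be non-projective in Proposition \ref{ARpsi} cannot
be weakened to $\Psi\gamma\neq0$.
\end{example}

\end{document}
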